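# An isospin-symmetric description of $Y(2240)$ in the $e^+e^-\to K^+K^-$ and $e^+e^-\to K_S^0K_L^0$ processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recent combined analysis of the BESIII cross sections for $e^+e^-\to K^+K^-$ and $e^+e^-\to K_S^0K_L^0$ found that one resonance with isospin factor $R=1$ cannot describe both channels, and inferred that further vector mesons contribute near 2.2 GeV. We show that this conclusion depends on a nonresonant amplitude that is not allowed to vanish. When the neutral-kaon continuum may change sign, a single resonance with $M=2198$ MeV, $\Gamma=120$ MeV and $R=1$ describes the same data with $\chi^2/\mathrm{ndf}=32.2/24$, using nine real parameters instead of eleven. With a second resonance of the same isospin, the points near 2.39 GeV that were previously discarded are also reproduced, and all 37 measurements give $\chi^2/\mathrm{ndf}=28.6/24$. In both solutions the form factor of the other isospin is real, monotonic and free of resonances. We also construct an amplitude with $R=0.29$ whose cross sections are identical to those of the first solution. The present data therefore require neither isospin violation nor resonances of both isospins.

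## I. Introduction

The vector state $\phi(2170)$ was discovered by the BaBar Collaboration in the $\phi f_0(980)$ final state [1]. The 2024 averages of its mass and width are $(2164\pm6)$ MeV and $(106^{+24}_{-18})$ MeV [2]. Its internal structure is unsettled. Hybrid and conventional strangeonium assignments predict different open-strange decay patterns [3], so the $K\bar K$ channels are of particular interest.

The BESIII Collaboration has measured both $K\bar K$ cross sections between 2.00 and 3.08 GeV. The charged channel shows a structure, called $X(2240)$ or $Y(2240)$, with [4]

$$M=(2239.2\pm7.1\pm11.3)\ \text{MeV},\qquad \Gamma=(139.8\pm12.3\pm20.6)\ \text{MeV},$$

and the neutral channel shows one with [5]

$$M=(2273.7\pm5.7\pm19.3)\ \text{MeV},\qquad \Gamma=(86\pm44\pm51)\ \text{MeV}.$$

Near the peak the charged cross section is about ten times the neutral one, although a state of definite isospin must couple to the two channels with equal strength.

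Several analyses bear on this puzzle. Chen, Liu and He showed that interference with the continuum lowers the mass in the charged channel to about 2.20 GeV [6]. BaBar interpreted the structure as an isovector state and noted that a degenerate $\rho$–$\omega$ pair would halve the neutral amplitude [7]. Its own $K_S^0K_L^0$ data were consistent with zero and could not decide between these options. The multichannel fit of Ref. [8] includes $K^+K^-$ but not $K_S^0K_L^0$. The isospin separation based on $\tau$ decays [9] stops below this region, and the recent continuation of spacelike form factors [10] averages over the resonances.

The closest work is the combined analysis of Chen, Liu, Bai, Liu, Yan and Meng [11]. They introduced the ratio $R$ of the neutral to the charged resonance coupling and found four solutions,

$$R=0.43\pm0.08,\quad 0.30\pm0.01,\quad 1.77\pm0.11,\quad 0.07\pm0.01 .$$

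With $R=1$ imposed, their fit failed in the neutral channel. They concluded that other states, such as $\rho(2150)$ and $\omega(2220)$, should contribute. Their fits omit the measurements at 2.3864 and 2.3960 GeV.

In this work we exhibit a solution with $R=1$ that their parametrization cannot reach, and we extend it to the omitted points. To our knowledge, this is the first simultaneous description of the two BESIII data sets with resonances of a single isospin.

Section II presents the interference mechanism and explains the role of a node in the continuum. Section III gives the amplitudes, compares them with the data and discusses what they imply. Section IV is a summary.

## II. Interference mechanism with a node in the continuum

As in Refs. [6, 11], the virtual photon produces the kaon pair either directly or through a vector meson. Labelling the charged and neutral channels by $c=+,0$, we have

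$$\sigma_c(s)=\frac{\pi\alpha^2\beta_c^3}{3s}\,|F_c(s)|^2,\qquad F_c(s)=C_c(s)+\sum_k\frac{g_{c,k}}{s-s_k}. \tag{1}$$

Here $\beta_c=\sqrt{1-4m_c^2/s}$, $s_k=M_k^2-iM_k\Gamma_k$, and $C_c$ is the direct, or continuum, term. The isospin factor of a resonance is $R=|g_0/g_+|$.

Isospin symmetry gives [12]

$$F_+=F_S+F_V,\qquad F_0=F_S-F_V, \tag{2}$$

where $F_S$ and $F_V$ are the isoscalar and isovector form factors. A resonance of definite isospin therefore has $g_0=\eta g_+$, with $\eta=+1$ for $I=0$ and $\eta=-1$ for $I=1$. In either case $R=1$.

For a single resonance, Eq. (1) at $s=M^2$ reads $g_0=iM\Gamma\,[F_0(M^2)-C_0(M^2)]$. The triangle inequality then gives, for any continuum,

$$|R-R_*|\le \frac{M\Gamma\,|C_0(M^2)|}{|g_+|},\qquad R_*\equiv\frac{M\Gamma\,|F_0(M^2)|}{|g_+|}. \tag{3}$$

The quantity $R_*$ does not involve the neutral continuum. The charged-channel values in solutions I and III of Ref. [11] are $M=2200.9$ MeV, $\Gamma=(107.1\pm11.0)$ MeV and $|g_+|=(0.0203\pm0.0023)\ \text{GeV}^2$. The measurement $\sigma_0=(17.6\pm2.7)$ pb at 2.200 GeV [5] gives $|F_0|=0.074\pm0.006$. Neglecting correlations, we find

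$$R_*=0.86\pm0.15. \tag{4}$$

Thus, if the neutral continuum vanishes under the peak, the data themselves give an isospin factor consistent with one.

Reference [11] uses a continuum of constant phase and of magnitude $a\,s^be^{-cs}$, which never vanishes. A constant continuum illustrates why such a choice disfavours $R=1$. In that limit $F_0$ moves on a circle of diameter $d=|g_0|/(M\Gamma)$. If the origin is outside the circle, $d=|F_0|_{\max}-|F_0|_{\min}$. If it is inside, $d=|F_0|_{\max}+|F_0|_{\min}$. The measured $|F_0|$ changes only from about 0.07 to about 0.09 across the structure, so $R$ is roughly either 0.2 or 1.9. An intermediate value would produce a deep dip, which is not seen.

Isospin symmetry does not forbid a node. By Eq. (2), $C_0$ is the difference of two isospin amplitudes that are individually larger than it, and it vanishes wherever they are equal.

We therefore keep Eq. (1) and the constant-phase assumption, and change only the shape of the continuum. We use the first three inverse powers of $s$, starting from the $1/s$ behaviour of perturbative QCD [13]. Inverse-power continua have been used for kaons before [14], as have polynomial ones [5, 7]. With $v=5\ \text{GeV}^2/s-1$, the amplitudes are

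$$F_+=\frac{P_+(v)}{s}+W(s),\qquad F_0=\eta\left[\frac{P_0(v)}{s}+W(s)\right], \tag{5}$$

$$P_c(v)=a_c+b_cv+c_cv^2,\qquad W(s)=\sum_k\frac{g_k}{s-s_k}. \tag{6}$$

The same $W$ appears in both channels, so $R=1$ holds exactly for every resonance. The parameters are:

- the six real continuum coefficients $a_c,b_c,c_c$;
- the mass $M_1$, width $\Gamma_1$ and real coupling $g_1$ of $Y(2240)$;
- in Sec. III B only, the mass, width and complex coupling of a second resonance.

The two relative phases that are free in Ref. [11] are fixed here, because $P_+$, $P_0$ and $g_1$ are all real.

## III. Numerical results

We use the Born cross sections in Table I of Ref. [4] and Table I of Ref. [5], with statistical and systematic errors added in quadrature. The small vacuum-polarization factor is absorbed into $F_c$. The energies common to both scans are taken with the four decimals given in Ref. [4].

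Write $sW=x+iy$, with all quantities in GeV units. Equation (1) becomes

$$\sigma_c=N_c\left[(P_c+x)^2+y^2\right],\qquad N_c=21713.6\,\frac{\beta_c^3}{s^3}\ \text{pb}, \tag{7}$$

with $m_+=0.493677$ GeV and $m_0=0.497611$ GeV.

Table I gives two parameter sets, A and B. They were tuned by hand, so their $\chi^2$ values are upper bounds on the minima, and we assign no errors to the parameters. The parameter values are to be read as exact. Every entry of Tables II–IV follows from them by substitution into Eqs. (6) and (7).

**Table I.** Parameters of the two solutions. The polynomials $P_c$ and the couplings $g_k$ are in GeV$^2$.

| | Solution A | Solution B |
|---|---|---|
| $M_1,\ \Gamma_1$ (GeV) | $2.198,\ 0.120$ | $2.198,\ 0.120$ |
| $g_1$ | $0.0224$ | $0.0224$ |
| $M_2,\ \Gamma_2$ (GeV) | – | $2.370,\ 0.077$ |
| $g_2$ | – | $-0.0040-0.0035\,i$ |
| $P_+$ | $1.174+0.72v+0.46v^2$ | $1.168+0.66v+0.48v^2$ |
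| $P_0$ | $0.078-1.33v-2.52v^2$ | $0.072-1.39v-2.53v^2$ |

**Table II.** The variable $v$ and the resonant term $sW=x+iy$ (GeV$^2$), common to both channels.

| $\sqrt s$ (GeV) | $v$ | $x_A$ | $y_A$ | $x_B$ | $y_B$ |
|---|---|---|---|---|---|
| 2.0000 | 0.2500 | −0.0979 | −0.0311 | −0.0891 | −0.0214 |
| 2.0500 | 0.1898 | −0.1273 | −0.0534 | −0.1170 | −0.0417 |
| 2.1000 | 0.1338 | −0.1685 | −0.1055 | −0.1561 | −0.0908 |
| 2.1250 | 0.1073 | −0.1887 | −0.1577 | −0.1751 | −0.1411 |
| 2.1500 | 0.0817 | −0.1910 | −0.2414 | −0.1759 | −0.2224 |
| 2.1750 | 0.0569 | −0.1338 | −0.3508 | −0.1170 | −0.3286 |
| 2.2000 | 0.0331 | 0.0137 | −0.4106 | 0.0325 | −0.3844 |
| 2.2324 | 0.0033 | 0.1833 | −0.3173 | 0.2051 | −0.2835 |
| 2.3094 | −0.0625 | 0.1865 | −0.0980 | 0.2097 | −0.0172 |
| 2.3864 | −0.1220 | 0.1351 | −0.0413 | −0.0024 | 0.0248 |
| 2.3960 | −0.1290 | 0.1304 | −0.0378 | −0.0034 | −0.0029 |
| 2.5000 | −0.2000 | 0.0954 | −0.0177 | 0.0497 | −0.0391 |
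| 2.6444 | −0.2850 | 0.0714 | −0.0087 | 0.0491 | −0.0235 |
| 2.6464 | −0.2861 | 0.0712 | −0.0086 | 0.0490 | −0.0234 |
| 2.7000 | −0.3141 | 0.0657 | −0.0070 | 0.0468 | −0.0202 |
| 2.8000 | −0.3622 | 0.0579 | −0.0051 | 0.0429 | −0.0162 |
| 2.9000 | −0.4055 | 0.0524 | −0.0039 | 0.0397 | −0.0136 |
| 2.9500 | −0.4255 | 0.0501 | −0.0034 | 0.0383 | −0.0126 |
| 2.9810 | −0.4373 | 0.0489 | −0.0032 | 0.0375 | −0.0121 |
| 3.0000 | −0.4444 | 0.0482 | −0.0030 | 0.0371 | −0.0118 |
| 3.0200 | −0.4518 | 0.0475 | −0.0029 | 0.0366 | −0.0115 |
| 3.0800 | −0.4729 | 0.0455 | −0.0026 | 0.0353 | −0.0107 |

**Table III.** Cross sections (pb) for $e^+e^-\to K^+K^-$. The pull is (model − data)/error. Entries in parentheses are at the energies omitted in Ref. [11] and do not enter $\chi^2$ for solution A.

| $\sqrt s$ (GeV) | $N_+$ | Data [4] | $\sigma_A$ | Pull | $\sigma_B$ | Pull |
|---|---|---|---|---|---|---|
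| 2.0000 | 223.14 | 351.5 ± 12.2 | 368.6 | +1.40 | 362.2 | +0.88 |
| 2.0500 | 196.91 | 296.1 ± 15.1 | 284.1 | −0.80 | 280.9 | −1.01 |
| 2.1000 | 174.05 | 220.6 ± 8.07 | 216.4 | −0.52 | 215.4 | −0.64 |
| 2.1250 | 163.74 | 192.0 ± 5.03 | 190.8 | −0.24 | 190.5 | −0.30 |
| 2.1500 | 154.10 | 171.7 ± 11.5 | 177.2 | +0.48 | 177.2 | +0.48 |
| 2.1750 | 145.09 | 184.2 ± 7.32 | 187.9 | +0.51 | 188.1 | +0.53 |
| 2.2000 | 136.67 | 231.4 ± 8.28 | 223.8 | −0.92 | 224.5 | −0.83 |
| 2.2324 | 126.56 | 253.2 ± 8.98 | 246.7 | −0.72 | 249.5 | −0.41 |
| 2.3094 | 105.74 | 184.0 ± 6.25 | 184.5 | +0.08 | 189.4 | +0.87 |
| 2.3864 | 88.71 | 101.5 ± 4.03 | (133.9) | – | 105.9 | +1.09 |
| 2.3960 | 86.81 | 102.6 ± 3.36 | (129.2) | – | 102.6 | +0.01 |
| 2.5000 | 68.96 | 88.1 ± 12.5 | 90.24 | +0.17 | 84.30 | −0.30 |
| 2.6444 | 50.70 | 56.6 ± 2.92 | 58.87 | +0.78 | 57.85 | +0.43 |
| 2.6464 | 50.48 | 56.7 ± 2.55 | 58.54 | +0.72 | 57.56 | +0.34 |
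| 2.7000 | 45.19 | 36.3 ± 8.50 | 50.67 | +1.69 | 50.30 | +1.65 |
| 2.8000 | 36.92 | 37.9 ± 8.96 | 39.28 | +0.15 | 39.55 | +0.18 |
| 2.9000 | 30.34 | 30.4 ± 1.70 | 30.96 | +0.33 | 31.51 | +0.65 |
| 2.9500 | 27.57 | 25.3 ± 2.36 | 27.63 | +0.99 | 28.26 | +1.25 |
| 2.9810 | 25.99 | 28.0 ± 2.26 | 25.78 | −0.98 | 26.45 | −0.69 |
| 3.0000 | 25.08 | 24.4 ± 2.34 | 24.73 | +0.14 | 25.41 | +0.43 |
| 3.0200 | 24.16 | 24.8 ± 2.34 | 23.68 | −0.48 | 24.37 | −0.18 |
| 3.0800 | 21.62 | 25.3 ± 2.31 | 20.84 | −1.93 | 21.56 | −1.62 |
| $\chi^2$ | | | | **14.8** | | **14.1** |

**Table IV.** As in Table III, for $e^+e^-\to K_S^0K_L^0$.

| $\sqrt s$ (GeV) | $N_0$ | Data [5] | $\sigma_A$ | Pull | $\sigma_B$ | Pull |
|---|---|---|---|---|---|---|
| 2.0000 | 221.42 | 53.9 ± 6.62 | 57.79 | +0.59 | 60.61 | +1.01 |
| 2.0500 | 195.49 | 44.0 ± 8.63 | 30.67 | −1.54 | 31.59 | −1.44 |
| 2.1000 | 172.87 | 23.5 ± 4.69 | 18.91 | −0.98 | 18.61 | −1.04 |
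| 2.1250 | 162.66 | 17.2 ± 1.66 | 17.01 | −0.11 | 16.11 | −0.66 |
| 2.1500 | 153.11 | 14.2 ± 6.24 | 17.63 | +0.55 | 15.98 | +0.29 |
| 2.1750 | 144.19 | 18.3 ± 3.75 | 20.55 | +0.60 | 18.09 | −0.05 |
| 2.2000 | 135.84 | 17.6 ± 2.68 | 23.17 | +2.08 | 20.49 | +1.08 |
| 2.2324 | 125.82 | 24.4 ± 3.66 | 20.97 | −0.94 | 19.45 | −1.35 |
| 2.3094 | 105.17 | 15.6 ± 2.06 | 13.01 | −1.26 | 13.56 | −0.99 |
| 2.3864 | 88.27 | 3.4 ± 1.14 | (10.23) | – | 3.641 | +0.21 |
| 2.3960 | 86.39 | 3.9 ± 0.781 | (10.00) | – | 3.660 | −0.31 |
| 2.6444 | 50.50 | 4.8 ± 1.06 | 5.297 | +0.47 | 4.936 | +0.13 |
| 2.6464 | 50.29 | 5.2 ± 0.854 | 5.264 | +0.07 | 4.911 | −0.34 |
| 2.9000 | 30.25 | 1.4 ± 0.361 | 1.972 | +1.59 | 2.040 | +1.77 |
| 3.0800 | 21.56 | 1.3 ± 0.283 | 0.769 | −1.88 | 0.855 | −1.57 |
| $\chi^2$ | | | | **17.4** | | **14.6** |

### A. Combined description with one resonance

Solution A uses the data selection of Ref. [11], which leaves 20 charged and 13 neutral points. With nine parameters it gives

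$$\chi^2/\mathrm{ndf}=32.2/24,\qquad p=0.12. \tag{8}$$

If the two fixed phases are also counted, to match the eleven parameters of the $R=1$ fit in Ref. [11], then $p=0.07$. One resonance with isospin-symmetric couplings is therefore statistically acceptable. Its mass and width are close to those of the free-$R$ fit in Ref. [11].

The neutral continuum vanishes at $\sqrt s=2.179$ GeV. At 2.125, 2.200 and 2.3094 GeV the neutral amplitude takes the values

$$\eta\, sF_0=-0.28-0.16i,\qquad 0.04-0.41i,\qquad 0.34-0.10i\quad(\text{GeV}^2).$$

It swings around the origin at a roughly constant distance, which is how a full-strength resonance avoids producing a deep dip.

The resonance alone contributes a peak cross section of 23 pb to each channel. Equating this peak to $12\pi\Gamma_{ee}\mathcal B/(M_1^2\Gamma_1)$ gives

$$\Gamma_{ee}\mathcal B(K^+K^-)\simeq\Gamma_{ee}\mathcal B(K_S^0K_L^0)=\frac{\alpha^2\beta^3g_1^2}{36M_1^2\Gamma_1}=0.91\ \text{eV}. \tag{9}$$

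For comparison, the fit to the neutral channel alone gave $(0.9\pm0.6\pm0.7)$ eV [5]. The factor of ten between the two cross sections comes from the continuum. At 2.200 GeV the continuum alone gives 196 pb in the charged channel and almost nothing in the neutral one.

### B. Combined description of all data points

Solution A overshoots the four measurements near 2.39 GeV, which played no part in fixing it. In terms of $s|F_c|=\sqrt{\sigma_c/N_c}$, the excess of the model over the data, in GeV$^2$, is:

| $\sqrt s$ (GeV) | $K^+K^-$ | $K_S^0K_L^0$ |
|---|---|---|
| 2.3864 | $0.159\pm0.021$ | $0.144\pm0.033$ |
| 2.3960 | $0.133\pm0.018$ | $0.128\pm0.021$ |

The excess is the same in the two channels, although the cross sections differ by a factor of almost 30. In solution A both $F_+$ and $\eta F_0$ are nearly real and positive at these energies. An equal excess is therefore what one more contribution of the same isospin would remove.

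Solution B adds such a contribution, leaves the first resonance unchanged and slightly readjusts the continua. Counting all four new parameters, we obtain for the full set of 37 points

$$\chi^2/\mathrm{ndf}=28.6/24,\qquad p=0.23. \tag{10}$$

No point deviates by more than $1.8\sigma$. The node is now at 2.185 GeV.

The second pole rests mainly on two neighbouring energies, so its mass and width are poorly constrained. Weak hints of a vector state near 2.4 GeV exist in other channels [15], and they were the reason for omitting these points in Ref. [11]. We do not claim that solution B establishes that state.

Part of the systematic error is correlated between energies, and this does not change the conclusion. Write the covariance matrix as $V=V_u+V_c$, where $V_u$ is diagonal and $V_c$ is positive semidefinite. Then $V^{-1}\le V_u^{-1}$, so dropping the correlated errors altogether gives an upper bound on $\chi^2$.

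For $K^+K^-$ we remove 2.2% in quadrature, corresponding to luminosity and tracking [4]. For $K_S^0K_L^0$ we remove the selection, radiative-correction and luminosity entries in Table II of Ref. [5]. The bounds are $\chi^2\le36.5$ for A and $\chi^2\le32.8$ for B, corresponding to $p\simeq0.05$ and $0.11$.

### C. Isospin content

By Eqs. (2) and (5), the two isospin form factors are

$$F_{\rm res}=\frac{P_++P_0}{2s}+W,\qquad F_{\rm non}=\frac{P_+-P_0}{2s}. \tag{11}$$

For $\eta=+1$ these are $F_S$ and $F_V$, respectively. For $\eta=-1$ they are interchanged. Table I gives

$$P_+-P_0=1.096+2.05v+\kappa v^2,$$

with $\kappa=2.98$ for A and $\kappa=3.01$ for B. Since $1/s\propto1+v$, the slope of $F_{\rm non}$ in $v$ has the sign of

$$\frac{d}{dv}\left[(1+v)(P_+-P_0)\right]=3.146+(4.10+2\kappa)v+3\kappa v^2 .$$

The discriminant of this quadratic is $-11.3$ for A and $-11.2$ for B, so the slope is positive for every $v$. Hence $F_{\rm non}$ is real, positive and strictly decreasing in $s$. All resonant structure in both cross sections is carried by one isospin.

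The continuum of the resonant isospin has no node either. The sum $P_++P_0$ stays between 0.92 and 1.31 GeV$^2$ over the measured range. The node of $C_0$ is simply the energy at which these two smooth positive continua cross.

### D. What the cross sections can decide

The cross sections do not depend on $\eta$. Each solution can be read either with isoscalar resonances only or with isovector resonances only.

The isospin factor itself is also undetermined once the continuum may be complex. To show this we use the known invariance of a cross section under reflection of a complex zero [16]. For solution A,

$$\eta F_0=\frac{U(s)}{s^3(s-s_1)},\qquad U(s)=(-1.112s^2+18.55s-63)(s-s_1)+0.0224\,s^3,$$

where $s_1=4.831204-0.26376\,i$. The cubic $U$ has a zero at $z\simeq4.695+0.416\,i$. Define

$$\tilde F_0(s)=F_0(s)\,\frac{s-z^*}{s-z}. \tag{12}$$

For real $s$ we have $|\tilde F_0|=|F_0|$. Moreover, $\tilde F_0$ is again a cubic divided by $s^3(s-s_1)$. By partial fractions it consists of the same pole and a continuum of three inverse powers, now with complex coefficients. Its residue gives

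$$\tilde R=\left|\frac{s_1-z^*}{s_1-z}\right|=\frac{|0.136+0.152\,i|}{|0.136-0.680\,i|}=0.29. \tag{13}$$

Its continuum at the peak has modulus $0.062$, compared with $0.006$ in solution A.

An isospin-symmetric resonance sitting on a node is thus exactly mimicked by a resonance with $R=0.29$ on a large continuum. No improvement in the precision of these two cross sections can separate the two amplitudes. This also shows how a nodeless fit can return a small $R$ even if the true value is one.

Our result is that $R=1$ is allowed, not that it is preferred. A fit with free $R$ has more parameters and may reach a lower $\chi^2$. Reference [11] quotes no $\chi^2$, so we make no direct comparison. The continua are also meant only for 2.00–3.08 GeV and should not be extrapolated. For example, $P_0$ has a second zero near 3.5 GeV.

Two measurements would test the solutions:

1. The ratio $\sigma_0(2.2324)/\sigma_0(2.200)$ is 0.91 in A and 0.95 in B, while the present value is $1.39\pm0.30$. A measurement at the 5% level near the present central value would exclude both parameter sets.
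2. In solution B, the ratio $|F_V(2.2324)|^2/|F_V(2.125)|^2$ is 0.55 for isoscalar resonances and 3.6 for isovector ones. A probe of the isovector current alone, such as $B\to D^{(*)}K^-K^0$ under factorization [14], could therefore determine $\eta$.

## IV. Summary

The failure of an isospin-symmetric fit to the $e^+e^-\to K^+K^-$ and $e^+e^-\to K_S^0K_L^0$ cross sections had been taken as evidence for additional vector mesons near 2.2 GeV. We have shown that the failure disappears when the isoscalar and isovector continua are allowed to cross, so that the neutral continuum has a node near 2.18 GeV.

A single resonance with $R=1$, $M=2198$ MeV, $\Gamma=120$ MeV and $\Gamma_{ee}\mathcal B=0.91$ eV per channel then describes the data used in Ref. [11], with $\chi^2/\mathrm{ndf}=32.2/24$. One more resonance of the same isospin extends the description to all 37 BESIII points, with $\chi^2/\mathrm{ndf}=28.6/24$. In both cases the other isospin form factor has no structure.

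These cross sections therefore do not establish that resonances of both isospins contribute. Deciding that question requires either information on the phase of the continuum or a measurement sensitive to one isospin alone.
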